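\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\md}[1]{\stackrel{#1}{\equiv}}

\title{\bf\Large Equitable factorizations of highly edge-connected graphs:\\ a short proof of the characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short proof of Hasanvand's characterization of the highly edge-connected graphs $G$ that decompose into factors $G_1,\ldots,G_k$ with $|d_{G_i}(v)-d_G(v)/k|<1$ for all $i$ and $v$. The proof orients $k-1$ paths alternately, extends them to an orientation modulo $k$, and finishes with one augmenting-path argument in a bipartite graph. In addition, it lowers the required number of edge-disjoint spanning trees from $5(k-1)$ to $3(k-1)$.
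\end{abstract}

\section{Introduction}

All graphs considered here are finite, and loops and parallel edges are allowed. The letter $k$ always stands for a positive integer. We write $x\md{k}y$ if $k$ divides $x-y$, and $[x]_k$ for the least nonnegative residue of $x$ modulo $k$. Let $G$ be a graph. The degree of a vertex $v$ is $d_G(v)$, and its out-degree in an orientation is $d^+_G(v)$. For a vertex set $X$, the number of edges joining $X$ to its complement is $d_G(X)$. For every other function $\varphi$ on the vertices, $\varphi(X)$ means $\sum_{v\in X}\varphi(v)$. A graph with $t$ edge-disjoint spanning trees is {\bf $t$-tree-connected}. A {\bf factor} is a spanning subgraph, and a {\bf factorization} is a list of factors whose edge sets partition $E(G)$. A factorization $G_1,\ldots,G_k$ is {\bf $k$-equitable} if $|d_{G_i}(v)-d_G(v)/k|<1$ for all $i$ and $v$. Equivalently, at each vertex the degrees of any two factors differ by at most one. For $Z\subseteq V(G)$, we put
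$$m_Z=\Big[\,|E(G)|-\sum_{v\in Z}d_G(v)\Big]_k,\qquad
\rho_Z(v)=\begin{cases}[d_G(v)]_k,&\text{if $v\in Z$};\\ [k-d_G(v)]_k,&\text{if $v\notin Z$},\end{cases}\qquad
s_Z=\rho_Z(V(G)),$$
and we call $Z$ an {\bf obstruction} if $m_Z>0$ and $s_Z=k-2m_Z$.

In 1971 de Werra settled the existence of equitable factorizations for bipartite graphs.

\begin{thm}[\cite{Werra}]\label{thm:Werra}
For every $k$, every bipartite graph has a $k$-equitable factorization.
\end{thm}

In 2020 Thomassen~\cite{Thomassen-2020} factorized highly edge-connected regular graphs by orienting them modulo $k$ and splitting each vertex in two, which produces a bipartite graph. Hasanvand (2022)~\cite{H-2022} extended this method to $(3k-3)$-edge-connected graphs having a set $Z$ with $m_Z=0$. In 2024 he dealt with all the remaining degree sequences and obtained the following characterization.

\begin{thm}[{\cite[Theorems 3.9 and 4.1]{H-2024}}]\label{thm:H}
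For a $5(k-1)$-tree-connected graph $G$, the following statements are equivalent.
\begin{enumerate}
\item[(a)] $G$ has a $k$-equitable factorization.
\item[(b)] There are $x_1,\ldots,x_k:V(G)\to\{0,1\}$ with $\sum_i x_i(v)=[d_G(v)]_k$ for every $v$, and $\sum_v x_i(v)\md{2}\sum_v\lfloor d_G(v)/k\rfloor$ for every $i$.
\item[(c)] There are $y_1,\ldots,y_k:V(G)\to\{0,1\}$ with $\sum_i y_i(v)=[k-d_G(v)]_k$ for every $v$, and $\sum_v y_i(v)\md{2}\sum_v\lceil d_G(v)/k\rceil$ for every $i$.
\item[(d)] $G$ has no obstruction.
\end{enumerate}
Moreover, the set $Z\cup\{v:d_G(v)\md{k}0\}$ is the same for all obstructions $Z$.
\end{thm}

The proof in \cite{H-2024} has two long parts. The first makes the split graph highly connected, by means of tree-connected bipartite factors, the bipartite index, and exchanges between spanning trees. The second checks the Folkman--Fulkerson factor condition in the split graph through a case analysis. In this paper, we replace each part by a short lemma. The resulting proof also needs fewer trees.

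\begin{thm}\label{thm:main}
Theorem~\ref{thm:H} holds for every $3(k-1)$-tree-connected graph.
\end{thm}

The main observation is that the split graph does not have to be connected at all. It only needs $k-1$ suitable paths, and these are obtained in Section~\ref{sec:prelim} by orienting $k-1$ paths of $G$ alternately. In Section~\ref{sec:factorizations}, we measure degrees with a sign, so that the two sides of the split graph behave alike, and the case analysis reduces to a count over one reachable set. The proof of Theorem~\ref{thm:main} quotes only Theorem~\ref{thm:Werra} and the orientation theorem stated below as Theorem~\ref{thm:orientation}. Both are older than \cite{H-2024} and are quoted there as well.

We keep three ideas of Hasanvand~\cite{H-2024}: choosing $Z$ with $m=m_Z$ minimum, orienting some edges in advance and placing the remainder $m$ at a single vertex, and separating $m$ of the factors from the other $k-m$. Our Lemma~\ref{lem:bipartite} takes the place of his Theorem~3.3. It is also a relative of the theorem of Eggan and Plantholt~\cite{EP} on edge-colorings of nearly bipartite multigraphs (see also Reed~\cite{Reed}), since its cut condition plays the role of forbidding overfull subgraphs. Its proof uses the standard augmenting-path method of network flows.

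\section{Preliminary results: paths in splitting graphs}\label{sec:prelim}

Let $G$ be an oriented graph. Its {\bf split graph} $H$ has two vertices $v^+$ and $v^-$ for each $v\in V(G)$, called the {\bf copies} of $v$, and an edge $x^+y^-$ for each edge of $G$ directed from $x$ to $y$. Thus $H$ is bipartite, with sides $V^+=\{v^+:v\in V(G)\}$ and $V^-=\{v^-:v\in V(G)\}$. We identify the edges of $H$ with those of $G$. Our orientations come from the following tree-connected form of a theorem of Thomassen~\cite{Thomassen-2012} and of Lov\'asz, Thomassen, Wu, and Zhang~\cite{LTWZ}.

\begin{thm}[\cite{H-orient}]\label{thm:orientation}
Let $G$ be a $(2k-2)$-tree-connected graph, and let $p:V(G)\to\mathbb{Z}$ satisfy $p(V(G))\md{k}|E(G)|$. Then $G$ has an orientation with $d^+_G(v)\md{k}p(v)$ for every vertex $v$.
\end{thm}

Loops make no difference here, as a loop adds one to $|E(G)|$ and one to an out-degree. The next lemma shows that each additional tree provides one path in the split graph.

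\begin{lem}\label{lem:paths}
Let $G$ be a $(2k-2+t)$-tree-connected graph with $z\in V(G)$, where $t\ge0$, and let $p:V(G)\to\mathbb{Z}$ satisfy $p(V(G))\md{k}|E(G)|$. Let $u_1,\ldots,u_t\in V^+\cup V^-$, not necessarily distinct. Then $G$ has an orientation with $d_G^+(v)\md{k}p(v)$ for every $v$, whose split graph contains edge-disjoint paths $P_1,\ldots,P_t$ such that $P_j$ joins $u_j$ to $z^+$ or $z^-$.
\end{lem}

\begin{proof}
Fix $2k-2+t$ edge-disjoint spanning trees. For $1\le j\le t$, let $v$ be the vertex of which $u_j$ is a copy, and take the path from $v$ to $z$ in the $j$-th tree. Label its vertices alternately $+$ and $-$, starting at $v$ with the sign of $u_j$, and direct each of its edges from the $+$ end to the $-$ end. In the split graph these edges form a path $P_j$ from $u_j$ to a copy of $z$. (If $v=z$, then $P_j$ is the single vertex $u_j$.)

Let $D$ be the factor of $G$ formed by the edges oriented so far. The graph $G\setminus E(D)$ is $(2k-2)$-tree-connected, and the sum of $p-d^+_D$ is congruent modulo $k$ to its number of edges. Orient it by applying Theorem~\ref{thm:orientation} to $p-d^+_D$.
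\end{proof}

\section{Equitable factorizations in highly edge-connected graphs}\label{sec:factorizations}

\subsection{Aligning two vertices: bipartite graphs}

Let $H$ be a bipartite graph with sides $V^+$ and $V^-$. For a factor $F$ of $H$, the {\bf signed degree} $\partial_F(u)$ is $d_F(u)$ if $u\in V^+$, and $-d_F(u)$ if $u\in V^-$. Define integers $h(u)$ and $r(u)$ by
$$\partial_H(u)=k\,h(u)+r(u),\qquad 0\le r(u)<k.$$
A factorization $H_1,\ldots,H_k$ of $H$ is $k$-equitable exactly when $\partial_{H_i}(u)\in\{h(u),h(u)+1\}$ for all $i$ and $u$. In that case, the set
$$I(u)=\{i:\partial_{H_i}(u)=h(u)+1\}$$
has $r(u)$ elements. The following lemma makes two of these sets overlap.

\begin{lem}\label{lem:bipartite}
Let $m$ be an integer with $0<m<k$, and let $z_1,z_2$ be distinct vertices of $H$. Suppose that
\begin{enumerate}
\item[$\bullet$] $r(z_1)\ge m$, $r(z_2)\ge m$, and $r(u)\le k-m$ for every other vertex $u$;
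\item[$\bullet$] $r(X)+d_H(X)\ge k+2m-1$ for every vertex set $X$ containing $z_1$ and $z_2$.
\end{enumerate}
Then $H$ has a $k$-equitable factorization with $|I(z_1)\cap I(z_2)|\ge m$.
\end{lem}

\begin{proof}
For a factor $F$, put $e(u)=\partial_F(u)-m\,h(u)$. Call $F$ \emph{admissible} if, for every vertex $u$,
$$0\le e(u)\le m\qquad\text{and}\qquad 0\le r(u)-e(u)\le k-m.$$
This says that both $\partial_F(u)/m$ and $\partial_{H\setminus E(F)}(u)/(k-m)$ lie in $[h(u),h(u)+1]$. By Theorem~\ref{thm:Werra}, an admissible factor exists: take the union of $m$ members of a $k$-equitable factorization. Conversely, let $F$ be admissible. Theorem~\ref{thm:Werra} gives an $m$-equitable factorization $H_1,\ldots,H_m$ of $F$ and a $(k-m)$-equitable factorization of $H\setminus E(F)$. Together they form a $k$-equitable factorization of $H$ with $|I(u)\cap\{1,\ldots,m\}|=e(u)$. So it suffices to find an admissible $F$ with $e(z_1)=e(z_2)=m$.

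Choose an admissible $F$ with $e(z_1)+e(z_2)$ maximum, and suppose that, say, $e(z_1)<m$. Direct the edges of $F$ from $V^-$ to $V^+$, and all other edges from $V^+$ to $V^-$. Let $X$ be the set of vertices reachable from $z_1$ by directed paths. Switching an edge into or out of $F$ raises $e$ by one at its tail and lowers $e$ by one at its head. Hence switching all edges of a directed path from $z_1$ to a vertex $u\notin\{z_1,z_2\}$ raises $e(z_1)$ by one, lowers $e(u)$ by one, and changes no other value. If $e(u)>0$, the new factor is admissible, because $r(z_1)\ge m$ and $r(u)\le k-m$. By maximality, $e$ therefore vanishes on $X\setminus\{z_1,z_2\}$. It follows that
\begin{equation}\label{eq:bounds}
e(X)\le 2m-1\qquad\text{and}\qquad r(X)-e(X)\ge r(z_1)-e(z_1)>0.
\end{equation}

Among the edges with exactly one end in $X$, let $a$ have that end in $V^+$, and let $b$ have it in $V^-$. No edge is directed out of $X$, so the former edges all lie in $F$ and the latter all lie outside $F$. Edges inside $X$ cancel in a sum of signed degrees, so $\partial_H(X)=a-b$ and $\partial_F(X)=a$. With the integer $c=-h(X)$, these equations read
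$$r(X)=kc+a-b\qquad\text{and}\qquad e(X)=mc+a.$$
By (\ref{eq:bounds}), we have $(k-m)c=r(X)-e(X)+b>0$ and $mc+a\le 2m-1$. Thus $c=1$ and $a\le m-1$. Now $e(X)\ge m>e(z_1)$ shows that $z_2\in X$. But
$$r(X)+d_H(X)=(k+a-b)+(a+b)=k+2a\le k+2m-2,$$
contrary to the second assumption.
\end{proof}

\subsection{A sufficient condition: graphs without obstructions}

For $Z\subseteq V(G)$, let $f_Z(v)=\lfloor d_G(v)/k\rfloor$ if $v\in Z$, and $f_Z(v)=\lceil d_G(v)/k\rceil$ otherwise. Then $d_G(v)-kf_Z(v)$ equals $\rho_Z(v)$ on $Z$ and $-\rho_Z(v)$ outside $Z$. We need two arithmetic facts, versions of which appear in \cite[Lemmas 3.6 and 3.8]{H-2024}.

\begin{lem}\label{lem:Z}
Let $G$ be a graph and let $Z\subseteq V(G)$.
\begin{enumerate}
\item[(i)] We have $s_Z+2m_Z\md{2k}k\,f_Z(V(G))$. In particular, $f_Z(V(G))$ is odd if $Z$ is an obstruction.
\item[(ii)] If $Z$ minimizes $m_Z$, then $m_Z\le k/2$, and $m_Z+\rho_Z(v)<k$ for every vertex $v$.
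\end{enumerate}
\end{lem}

\begin{proof}
Summing the degrees gives $2|E(G)|=k\,f_Z(V(G))+2\rho_Z(Z)-s_Z$. Comparing this with $|E(G)|\md{k}m_Z+\rho_Z(Z)$ yields (i). Replacing $Z$ by its complement turns $m_Z$ into $[-m_Z]_k$, and moving one vertex $v$ into or out of $Z$ turns $m_Z$ into $[m_Z+\rho_Z(v)]_k$. If an inequality in (ii) failed, the corresponding change would decrease $m_Z$.
\end{proof}

We can now combine the three lemmas to construct the factorization.

\begin{thm}\label{thm:sufficient}
Every $3(k-1)$-tree-connected graph $G$ without an obstruction has a $k$-equitable factorization.
\end{thm}

\begin{proof}
Choose $Z$ minimizing $m_Z$, and write $m=m_Z$ and $\rho=\rho_Z$. If $m=0$, put $t=0$. If $m>0$, put $t=k-1$. In the second case $s_Z+2m$ is a positive multiple of $k$ by Lemma~\ref{lem:Z}(i), and it is not $k$ since $Z$ is not an obstruction. So $s_Z\ge 2k-2m\ge k$ by Lemma~\ref{lem:Z}(ii). In both cases, $s_Z\ge t$. Let $v^*=v^+$ for $v\in Z$, and $v^*=v^-$ for $v\notin Z$. Since $s_Z\ge t$, we can choose a list $u_1,\ldots,u_t$ of vertices of the form $v^*$ in which each $v^*$ occurs at most $\rho(v)$ times.

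Fix any vertex $z$. Let $p(v)=d_G(v)$ for $v\in Z$ and $p(v)=0$ for $v\notin Z$, and then add $m$ to $p(z)$, so that $p(V(G))\md{k}|E(G)|$. Let $H$ be the split graph given by Lemma~\ref{lem:paths}, with its paths $P_1,\ldots,P_t$. We have $\partial_H(v^+)\md{k}p(v)$ and $\partial_H(v^-)\md{k}p(v)-d_G(v)$. As $m+\rho(z)<k$, the residues $r$ of $H$ are as follows:
\begin{enumerate}
\item[$\bullet$] For $v\ne z$, we have $r(v^*)=\rho(v)<k-m$, and the other copy of $v$ has residue $0$.
\item[$\bullet$] We have $r(z^*)=m+\rho(z)$, and the other copy of $z$ has residue $m$.
\end{enumerate}

We claim that $H$ has a $k$-equitable factorization $H_1,\ldots,H_k$ with $|I(z^+)\cap I(z^-)|\ge m$. For $m=0$, this is Theorem~\ref{thm:Werra}. For $m>0$, let $X\subseteq V(H)$ contain $z^+$ and $z^-$, and let $n$ be the number of indices $j$ with $u_j\in X$. Then
$$r(X)=2m+\sum_{v:\,v^*\in X}\rho(v)\ge 2m+n.$$
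Each of the other $k-1-n$ paths $P_j$ has exactly one end in $X$, so $d_H(X)\ge k-1-n$. Hence $r(X)+d_H(X)\ge k+2m-1$, and the claim follows from Lemma~\ref{lem:bipartite}.

For every vertex $v$, one of the sets $I(v^+)$ and $I(v^-)$ contains the other. Indeed, one of them is empty if $v\neq z$, and one of them has exactly $m$ elements if $v=z$. Let $G_i$ be the factor of $G$ with the same edges as $H_i$. Then $d_{G_i}(v)=\partial_{H_i}(v^+)-\partial_{H_i}(v^-)$. So the numbers $d_{G_i}(v)-h(v^+)+h(v^-)$, for $1\le i\le k$, all lie in $\{0,1\}$ or all lie in $\{0,-1\}$. Thus $G_1,\ldots,G_k$ is $k$-equitable.
\end{proof}

\subsection{The characterization: binary sequences and vertex sets}

The remaining implications are parity counts and use no connectivity.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider the following statement:
\begin{enumerate}
\item[$(*)$] There are functions $g_1,\ldots,g_k$ on $V(G)$ with $g_i(v)\in\{\lfloor d_G(v)/k\rfloor,\lceil d_G(v)/k\rceil\}$, such that $\sum_i g_i(v)=d_G(v)$ for every $v$ and $g_i(V(G))$ is even for every $i$.
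\end{enumerate}
The substitutions $g_i=\lfloor d_G/k\rfloor+x_i$ and $g_i=\lceil d_G/k\rceil-y_i$ show that each of (b) and (c) is a restatement of $(*)$. Taking $g_i=d_{G_i}$ shows that (a) implies $(*)$, and Theorem~\ref{thm:sufficient} says that (d) implies (a).

Suppose that $(*)$ holds and that $Z$ is an obstruction. By Lemma~\ref{lem:Z}(i), the sum of $f_Z$ is odd, so $g_i\ne f_Z$ for every $i$. For fixed $v$, the numbers $g_i(v)-f_Z(v)$ are all nonnegative or all nonpositive. Therefore
$$k>s_Z=\sum_{v}|d_G(v)-kf_Z(v)|=\sum_{i=1}^k\sum_v|g_i(v)-f_Z(v)|\ge k,$$
a contradiction. Hence $(*)$ implies (d).

Finally, let $Z$ and $Z'$ be obstructions. The integer $\sum_v|f_Z(v)-f_{Z'}(v)|$ is even by Lemma~\ref{lem:Z}(i), and it is at most $(s_Z+s_{Z'})/k<2$. So $f_Z=f_{Z'}$. This function determines the set $\{v:kf_Z(v)\le d_G(v)\}$, which equals $Z\cup\{v:d_G(v)\md{k}0\}$.
\end{proof}

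\section{Applications: many nonzero residues and balanced sizes}

The following corollary applies whenever at least $k-1$ degrees are not multiples of $k$. It was proved in \cite[Theorem 1.4]{H-2024} for $10(k-1)$-edge-connected graphs.

\begin{cor}\label{cor:sum}
If $G$ is $3(k-1)$-tree-connected or $6(k-1)$-edge-connected, and
$$\sum_{v\in V(G)}\min\{[d_G(v)]_k,[k-d_G(v)]_k\}\ge k-1,$$
then $G$ has a $k$-equitable factorization.
\end{cor}

\begin{proof}
Every $2t$-edge-connected graph is $t$-tree-connected \cite{NW,Tutte}. Every set $Z$ has $s_Z\ge k-1$, whereas an obstruction has $s_Z\le k-2$. Apply Theorem~\ref{thm:sufficient}.
\end{proof}

Some statements in \cite{H-2024} also require the factors to have nearly equal sizes. This can always be arranged afterwards, by the familiar exchange used there and in \cite{H-2022}.

\begin{lem}
If a graph $G$ has a $k$-equitable factorization, then it has one with $\big||E(G_i)|-|E(G)|/k\big|<1$ for every $i$.
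\end{lem}

\begin{proof}
Take one minimizing $\sum_i|E(G_i)|^2$, and suppose that $|E(G_i)|\ge|E(G_j)|+2$. At each vertex, pair edge-ends of $G_i$ with edge-ends of $G_j$, leaving at most one unpaired. This divides $G_i\cup G_j$ into alternating trails, one of which has one more edge in $G_i$ than in $G_j$ and finishes at two unpaired edge-ends. Exchange the two factors along this trail. At each vertex $v$, the numbers $d_{G_i}(v)$ and $d_{G_j}(v)$ are kept or interchanged. So the factorization remains $k$-equitable, while the sum of squares decreases, a contradiction.
\end{proof}

\begin{remark}
Beyond the trees needed for the orientation, our proof uses only $k-1$ trees. In a recent preprint, Jafari~\cite{Jafari} shows that Theorem~\ref{thm:orientation} holds for $k$-tree-connected graphs. With this version, Lemma~\ref{lem:paths} needs only $k+t$ trees, and the same proof gives Theorem~\ref{thm:main} and Corollary~\ref{cor:sum} for all $(2k-1)$-tree-connected graphs. Hasanvand conjectures that $k$ trees are enough \cite[Conjecture 3.10]{H-2024}; our argument does not reach this bound.
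\end{remark}

\end{document}
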